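\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent{\it #1.} }{\hfill$\Box$\vspace{2ex}}
\newcommand{\cl}[2]{\smallskip\noindent(#1)\ \emph{#2}\par\smallskip}
\newcommand{\sk}{S_{1,2,3}}
\newcommand{\sm}{\setminus}
\newcommand{\es}{\emptyset}
\newcommand{\ep}{\varepsilon}
\newcommand{\pt}[1]{\langle #1\rangle}

\begin{document}

\title{Coloring Bull-Free Graphs with No Skew Star}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Karthick, Maffray and Pastor gave polynomial-time coloring algorithms for ($P_5$, bull)-free graphs and for (fork, bull)-free graphs. We extend both results to ($\sk$, bull)-free graphs, where $\sk$ is the tree with three legs of lengths one, two and three. Our algorithm computes the weighted chromatic number in polynomial time even when the weights are written in binary. We also prove that coloring is $NP$-complete for ($P_9$, bull)-free graphs.
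\end{abstract}

\section{Introduction}

The \textsc{Vertex Coloring} (VC) problem asks for the chromatic number of a graph. It is $NP$-hard, and much work has gone into deciding which forbidden induced subgraphs make it tractable. A graph is \emph{$(H_1,\dots,H_p)$-free} if none of the $H_i$ is an induced subgraph of it. The classification is complete for one forbidden graph \cite{Kral}. For two forbidden graphs it is an open problem, surveyed in \cite{survey}.

We consider the case where one of the two graphs is the \emph{bull}, a triangle with pendant edges at two of its vertices. Let $S_{i,j,k}$ be the tree formed by three paths of lengths $i,j,k$ with a common end. The tree $S_{1,1,2}$ is the \emph{fork}, and $\sk$ is the \emph{skew star}. Karthick, Maffray and Pastor \cite{KMP} proved that VC is polynomial for ($P_5$, $H$)-free graphs when $H$ is the dart, the banner or the bull, and for (fork, bull)-free graphs. For larger trees, the closest results concern a fixed number of colors or other problems. Maffray and Pastor solved $4$-coloring for ($P_6$, bull)-free graphs \cite{MP4}, and the maximum weight stable set problem for ($P_7$, bull)-free and ($\sk$, bull)-free graphs \cite{MP}. Hodur et al.~\cite{HPPR} gave a quasi-polynomial algorithm for $k$-coloring ($S_{1,2,2}$, bull)-free graphs when $k$ is fixed. On the negative side, $4$-coloring is $NP$-complete for ($P_{22}$, triangle)-free graphs \cite{HJP}.

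In the \textsc{Weighted Vertex Coloring} (WVC) problem each vertex $v$ has an integer weight $w(v)\ge0$. A \emph{$k$-coloring} gives each vertex $v$ a set of $w(v)$ colors out of $k$, so that adjacent vertices get disjoint sets. The task is to compute the least such $k$, denoted by $\chi_w(G)$. The running times in \cite{KMP} are polynomial in the sum of the weights. Here weights are written in binary. Our results are the following.

\begin{theorem}\label{main}
The WVC problem can be solved in polynomial time for ($\sk$, bull)-free graphs.
\end{theorem}

\begin{theorem}\label{hard}
The VC problem is $NP$-complete for ($P_9$, bull)-free graphs.
\end{theorem}

The skew star contains $P_5$ and the fork, so Theorem~\ref{main} contains both bull-free cases of \cite{KMP}. It also gives the other two cases with binary weights. Indeed, it is shown in \cite{KMP} that a prime graph in those two classes is perfect, or has at most $18$ vertices, or has no stable set of size three. Graphs of the last kind are ($\sk$, bull)-free.

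We first treat triangle-free graphs. The earlier approach to such classes is to bound the clique-width. Dabrowski, Dross and Paulusma \cite{DDP} did so for ($S_{1,2,2}$, triangle)-free graphs and for ($\sk$, $C_5$, triangle)-free graphs. We use the weights instead: outside three explicit families, every large graph has a vertex whose deletion preserves $\chi_w$. We then reduce the bull-free case to triangle-free graphs, perfect graphs and matching, using a theorem of Chudnovsky \cite{Chu}.

\section{Notation and preliminaries}

Paths and cycles are induced. An \emph{odd hole} is a cycle of odd length at least five. We write $[c;\,l;\,m,m';\,n,n',n'']$ for an induced $\sk$ with legs $c$-$l$, $c$-$m$-$m'$ and $c$-$n$-$n'$-$n''$. For $X\subseteq V(G)$, let $w(X)$ be the total weight of $X$, and let $\omega_w(X)$ be the largest weight of a clique in $X$.

A vertex outside $X$ is a \emph{center} of $X$ if it is complete to $X$, an \emph{anticenter} if it is anticomplete to $X$, and \emph{mixed} on $X$ otherwise. A \emph{gem} is a $P_4$ with a center, and a \emph{co-gem} is a $P_4$ with an anticenter. A graph is \emph{elementary} if no $P_4$ in it has both. The \emph{prism} is $\overline{C_6}$. The bull and $P_4$ are self-complementary.

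A set $X$ is \emph{homogeneous} if no vertex is mixed on it. A graph is \emph{prime} if it has no homogeneous set $X$ with $1<|X|<|V(G)|$. Replacing a homogeneous set $X$ with one of its vertices, of weight $\chi_w(G[X])$, preserves $\chi_w(G)$. So WVC on a hereditary class reduces to its prime members.

Perfect graphs are the graphs with no odd hole and no complement of one \cite{SPGT}. They can be recognized in polynomial time \cite{rec}, and for them $\chi_w=\omega_w$ can be computed in polynomial time \cite{GLS}. For graphs of bounded size, WVC is an integer program in fixed dimension, which is polynomial \cite{Len}. An odd hole of length $\ell$ has $\chi_w=\max\{\omega_w,\lceil 2w(V)/(\ell-1)\rceil\}$ \cite{KMP}.

\begin{theorem}\label{known}
Let $G$ be a prime bull-free graph.
\begin{enumerate}
\item[(i)] Every set with a center and an anticenter induces a perfect graph \cite{CS,SPGT}.
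\item[(ii)] No $P_6$ or $C_6$ in $G$ has a center (see \cite[Section 6]{KMP}).
\end{enumerate}
\end{theorem}

A \emph{homogeneous pair} is a pair $(A,B)$ of disjoint non-empty sets, with $A\cup B\ne V(G)$, such that no vertex outside $A\cup B$ is mixed on $A$ or on $B$. A \emph{trigraph} is a graph in which some disjoint pairs of vertices are declared \emph{undecided}. It \emph{contains} $H$ if $H$ is an induced subgraph for some way of deciding these pairs. In a homogeneous set or pair of a trigraph, no undecided pair may join the inside to the outside.

\begin{theorem}[Chudnovsky \cite{Chu}]\label{chu}
Let $T$ be a bull-free trigraph with at least nine vertices that contains a gem and a co-gem. Then $T$ has a homogeneous set $X$ with $1<|X|<|V(T)|$, or a homogeneous pair with at least three vertices inside it and at least three outside it.
\end{theorem}

Call a homogeneous pair $(A,B)$ \emph{tight} if we get a perfect graph by adding to $G[A\cup B]$ two non-adjacent vertices $c,d$ with neighborhoods $A$ and $B$. This holds, for example, when $A$ and $B$ are stable. A graph is \emph{reduced} if it is prime and has no tight pair with at least four vertices.

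\begin{lemma}\label{tight}
Given a prime weighted graph $G$, in polynomial time we can either certify that $G$ is reduced, or find a proper induced subgraph of $G$ with new weights and the same value of $\chi_w$.
\end{lemma}
\begin{proof}
Suppose that $(A,B)$ is a tight pair with at least four vertices. Guess four of them, meeting both $A$ and $B$, and an outside vertex $z$ that distinguishes $A$ from $B$. Repeatedly add any vertex that is mixed on one of the two current sets, on the side determined by its adjacency to $z$. This finds a homogeneous pair inside $(A,B)$, which is again tight. So we may assume that $(A,B)$ is known.

Let $\alpha=\omega_w(A)$, $\beta=\omega_w(B)$ and $\mu=\omega_w(A\cup B)$. Give $c$ and $d$ the weights $\mu-\alpha$ and $\mu-\beta$. Perfection yields a $\mu$-coloring of $A\cup B$ with $\alpha$ colors on $A$ and $\beta$ colors on $B$. Any color used on both sets can be split into two colors. Hence a coloring of the rest of $G$, which leaves color sets $X$ and $Y$ available to $A$ and $B$, extends if and only if $|X|\ge\alpha$, $|Y|\ge\beta$ and $|X\cup Y|\ge\mu$.

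As $G$ is prime, we may assume that some $a\in A$ has a neighbor $b^+$ and a non-neighbor $b^-$ in $B$. Keep only these three vertices of the pair. Give $a$ weight $\alpha$ and $b^+$ weight $\mu-\alpha$. Give $b^-$ weight $\alpha+\beta-\mu$ if it is adjacent to $b^+$, and weight $\beta$ otherwise. The new pair is tight and has the same $\alpha,\beta,\mu$.
\end{proof}

\section{WVC for ($\sk$, triangle)-free graphs}

In this section we prove the following.

\begin{theorem}\label{tf}
Given a reduced ($\sk$, triangle)-free weighted graph $G$, in polynomial time we can either compute $\chi_w(G)$ or find a vertex $v$ with $\chi_w(G-v)=\chi_w(G)$.
\end{theorem}

Throughout the section, $G$ is a reduced ($\sk$, triangle)-free graph. We may assume that it is connected. The three exceptional families come first.

\begin{lemma}\label{holes}
Let $O$ be an odd hole of $G$, of length $\ell$. Then every edge has an end with a neighbor in $O$. If $\ell\ge7$, every vertex has two neighbors that are at distance two on $O$. If $\ell\ge9$, then $G=O$.
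\end{lemma}
\begin{proof}
Let $x\notin O$ have a neighbor in $O=h_1\cdots h_\ell$. Since $\ell$ is odd, we may assume that $x$ is adjacent to $h_1$ and to none of $h_\ell,h_2,h_3$. If the first statement fails, we can choose $x$ with a path $x$-$f$-$f'$ where $f,f'$ have no neighbor in $O$. This gives $[h_1;h_\ell;h_2,h_3;x,f,f']$.

Let $\ell\ge7$, and suppose that $x$ is not adjacent to $h_{\ell-1}$. Then $x$ is adjacent to $h_4$, to avoid $[h_1;x;h_\ell,h_{\ell-1};h_2,h_3,h_4]$. We get $[h_1;x;h_2,h_3;h_7,h_6,h_5]$ if $\ell=7$, and $[h_1;h_2;h_\ell,h_{\ell-1};x,h_4,h_5]$ otherwise. So $x$ is adjacent to $h_{\ell-1}$.

If $\ell\ge9$, then $x$ has no other neighbor in $O$. Indeed, a neighbor $h_j$ with $5\le j\le\ell-3$ gives $[x;h_{\ell-1};h_j,h_{j'};h_1,h_2,h_3]$, where $j'=j\pm1$ is in the same range. If $h_4$ is the only other neighbor, we get $[h_4;x;h_3,h_2;h_5,h_6,h_7]$.

Suppose that $x$ has a neighbor $f$ with no neighbor in $O$. If $x$ is not adjacent to $h_4$, we get $[h_1;h_\ell;x,f;h_2,h_3,h_4]$. Otherwise $\ell=7$ and we get $[x;f;h_6,h_5;h_1,h_2,h_3]$. This proves the second statement.

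For $\ell\ge9$, every vertex can therefore replace some $h_i$ in $O$. Applying this to the new hole shows that the vertices that can replace $h_i$ form a homogeneous set. So $G=O$.
\end{proof}

Let $\mathcal B$ be the graph formed by $25$ paths $a_i$-$b_i$-$a_i'$, called \emph{units}, together with the edges $a_ia_j'$ for all $i\ne j$. Graphs of this form also appear in the structure of ($P_6$, triangle)-free graphs \cite{CSSZ}.

\begin{lemma}\label{B}
If $G$ contains $\mathcal B$, then $\chi_w(G)$ can be computed in polynomial time.
\end{lemma}
\begin{proof}
Let $v$ be any vertex, and consider the units that do not contain it. The vertex $v$ has at most three neighbors $b_i$, since $b_1,\dots,b_4$ would give $[a_1;a_4';a_2',a_4;b_1,v,b_3]$. It is not adjacent to $a_i$ and $a_j'$ with $i\neq j$. If it is adjacent to $a_1$ and $a_2$, then it has a neighbor in every unit, since missing unit $3$ gives $[a_1;b_1;v,a_2;a_2',a_3,b_3]$. So, with at most five exceptional units, the neighborhood of $v$ in unit $i$ is always $\{a_i'\}$, always $\{a_i\}$, or always empty. Put $v$ in $L$, $R$ or $Z$ accordingly. The sets $L$ and $R$ are stable. Below, $h,i,j$ are distinct units that are not exceptional for the vertices considered. Claims (1) and (2) also hold with $L$ and $R$ exchanged.

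\cl{1}{$Z$ is stable, and for $z\in Z$ all neighbors of $z$ in $L$ have the same neighbors in $R$.}
If $Z$ is not stable, we may assume that there is a path $x$-$z$-$z'$ with $x\in L$ and $z,z'\in Z$. This gives $[a_j';a_i;a_h,b_h;x,z,z']$. If $x,x'\in L$ are neighbors of $z$, and $y\in R$ is adjacent to $x$ and not to $x'$, we get $[y;a_j;a_h,b_h;x,z,x']$.

\cl{2}{If $z\in Z$ is adjacent to $x\in L$ and not to $x'\in L$, then $z$ is adjacent to every common non-neighbor $y\in R$ of $x$ and $x'$.}
Otherwise we get $[a_j';x';x,z;a_h,y,a_j]$.

\smallskip
Form a graph whose edges are the non-adjacent pairs between $L$ and $R$, and the edges of $G$ incident with $Z$. Call its components \emph{parts}. A vertex of $L\cup R$ is \emph{free} if it has no $G$-neighbor in $L\cup R$ within its own part.

\cl{3}{If $z\in Z$ has neighbors in both $L$ and $R$, then all its neighbors are free.}
Let $X$ and $Y$ be its neighborhoods in $L$ and $R$; they are anticomplete to each other. By (1), the vertices of $X$ have the same set $Y\cup Y'$ of non-neighbors in $R$, with $Y'\cap Y=\es$. Define $X'$ symmetrically. By (2), the non-neighbors of $X'$ in $R$ lie in $Y$, and those of $Y'$ in $L$ lie in $X$. By (1), a vertex of $Z$ with a neighbor in $X\cup X'\cup Y\cup Y'$ has all its neighbors there. So the part of $z$ meets $L\cup R$ in exactly this set, and (3) follows.

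\smallskip
Fix $k\ge\omega_w(G)$. For a part $K$ and integers $\lambda,\rho\ge0$, let $s_K$ be the largest of the numbers
\[0,\quad w(x)-\lambda,\quad w(y)-\rho,\quad w(x)+w(y)-\lambda-\rho,\quad w(x)+w(y)+w(z)-k.\]
Here $x\in L\cap K$ and $y\in R\cap K$. They are adjacent in the fourth expression, and are neighbors of $z\in Z$ in the fifth.

\cl{4}{$G$ is $k$-colorable if and only if $\lambda+\rho+\sum_Ks_K\le k$ for some $\lambda,\rho$.}
Given a $k$-coloring, let $\lambda$ count the colors absent from $R$, and $\rho$ the colors on $R$ and absent from $L$. Each other color appears on $L\cup R$ within a single part, and each part $K$ needs at least $s_K$ such colors.

Conversely, take disjoint ordered color sets $\Lambda,\Pi,S_K$ of sizes $\lambda,\rho,s_K$. A vertex of $L\cap K$ takes an initial segment of $(S_K,\Lambda)$ if it is free, and of $(\Lambda,S_K)$ otherwise. A vertex of $R\cap K$ takes an initial segment of $(S_K,\Pi)$ if it is free, and of $(\Pi,S_K\text{ reversed})$ otherwise. This colors $L\cup R$ properly. By (1), the neighbors of $z\in Z\cap K$ on one side have nested color sets. Suppose that $z$ has neighbors on both sides, with largest weights $\alpha$ and $\beta$. By (3) they use $\alpha+\beta-\min\{\alpha,\beta,s_K\}\le k-w(z)$ colors. So the coloring extends to $Z$.

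\smallskip
The sum in (4) is linear on each cell of an arrangement of polynomially many lines in the $(\lambda,\rho)$-plane. So (4) can be tested by integer programming in two variables, and we apply binary search to $k$.
\end{proof}

Let $\ep=3/30001$. Let $\mathcal A$ be the graph whose vertices are the multiples of $\ep$ on the circle $\mathbb R/3\mathbb Z$, two of them being adjacent if their distance exceeds $1$. This is an Andr\'asfai graph. No two of its vertices are at distance exactly $1$.

\begin{lemma}\label{A}
If $G$ contains $\mathcal A$, then $\chi_w(G)$ can be computed in polynomial time.
\end{lemma}
\begin{proof}
Call the vertices of $\mathcal A$ \emph{points}, and let $\pt t$ be a point nearest to $t$. Let $v$ be adjacent to some point. The points adjacent to $v$ are pairwise non-adjacent, so they lie in an arc $(b-1,b]$, where $b$ is one of them. Put $\theta(v)=b+1$.

\cl{1}{If $u$ is adjacent to points $p,p+\ep\in(b+\ep,b+1)$, and to neither $b$ nor $b+\ep$, then $u$ is adjacent to $v$.}
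Otherwise the point $c\in(p+1,p+1+\ep)$ gives $[c;b+\ep;b,v;p,u,p+\ep]$.

\smallskip
Apply (1) to the points $u\in(b-1+\ep,b-2\ep)$. It shows that $v$ is adjacent to all points at distance more than $1+2\ep$ from $\theta(v)$. It is adjacent to none at distance less than $1$. If $v$ had a neighbor $f$ adjacent to no point, we would get
\[[v;\ f;\ \pt{b-0.5},\pt{b+0.7};\ \pt{b-0.2},\pt{b+1.6},b+\ep].\]
So $\theta$ is defined on all of $G$.

\cl{2}{Vertices $u,v$ are adjacent if the distance between $\theta(u)$ and $\theta(v)$ exceeds $1+4\ep$, and non-adjacent if it is less than $1-6\ep$.}
In the first case apply (1) with $p\in(\theta(u)+1+2\ep,\theta(u)+1+3\ep]$. In the second case some point is adjacent to both.

\smallskip
Let $\delta=0.05$.

\cl{3}{There is no stable set $\{x,y,z\}$ with $\theta(x),\theta(y),\theta(z)$ within $\delta$ of $t,t+1,t+2$ respectively.}
Otherwise we get $[\pt{t+2.2};y;\pt{t+0.9},z;\pt{t+1.1},x,\pt{t+1.3}]$.

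\smallskip
Consider three disjoint stable sets $W_0,W_1,W_2$, with indices modulo $3$, such that no stable set meets all three. For $u\in W_j$ and $v\in W_{j+1}$, draw the arc $u\to v$ if $u,v$ are adjacent, and $v\to u$ otherwise. This digraph has no directed triangle. A strongly connected multipartite tournament with at least three parts has one \cite{Bon}. So every strong component meets at most two of the sets.

\cl{4}{$V(G)$ has a partition into stable sets $V_0,V_1,V_2$ such that no stable set meets all three.}
Let $W_j$ consist of the vertices $v$ whose \emph{height} $\theta(v)-j$ lies in $[-\delta,\delta]$. By (2) and (3) the digraph above is defined. By (2), every arc between two vertices whose heights differ by more than $6\ep$ goes upwards. Fix a point $o\in W_0$ whose height has absolute value at most $2\ep$. Call a vertex \emph{early} if it can reach $o$, and \emph{late} otherwise. No arc goes from a late vertex to an early one.

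A vertex of height below $-\delta/2$ reaches $o$ through a point of intermediate height, so it is early. A vertex of height above $\delta/2$ is reached from $o$ by a path that meets all three sets, so it is late. Let $V_j$ consist of the late vertices of $W_j$, the early vertices of $W_{j+1}$, and the vertices with $\theta\in(j+\delta,j+1-\delta)$. Then $\theta(V_j)\subseteq[j-\delta/2,j+1+\delta/2]$. By (2), an edge inside $V_j$ would be an arc from a late vertex to an early one. So $V_j$ is stable.

Suppose that $x\in V_0$, $y\in V_1$, $z\in V_2$ form a stable set. The three cyclic gaps between their $\theta$-values add up to $3$. By (2), each gap is at most $1+4\ep$ or at least $2-4\ep$. By (3) some gap, say from $x$ to $y$, is at least $2-4\ep$. Then $x$ is late in $W_0$, $y$ is early in $W_2$, and $x\to y$. This contradiction proves (4).

\smallskip
Now form the digraph on $V_0,V_1,V_2$. A strong component with more than one vertex would be a homogeneous pair of stable sets with at least four vertices. As $G$ is reduced, the digraph is acyclic. Take a topological order, and list $V_0,V_1,V_2$ around a circle, each in this order. Every stable set extends to one formed by a final segment of some $V_j$ and an initial segment of $V_{j+1}$. So the maximal stable sets are arcs of this circle, and those containing a given vertex are cyclically consecutive.

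Fix $k$, and take as unknowns the partial sums of the multiplicities of these arcs. Then $k$-colorability is a system of difference constraints, which is solved by shortest paths, as in \cite{BOR}. Again we apply binary search to $k$.
\end{proof}

Now we give the deletion rule. Let $v,v'$ be distinct non-adjacent vertices with $w(v)\le w(v')$. A non-empty set $X\subseteq N(v)\sm N(v')$ is an \emph{obstacle} for $(v,v')$ if the following holds.
\begin{quote}
For every $u\in X$ and every edge $e$ of $G-v$ with $w(e)\ge w(u)+w(v)$, there is an odd hole $v$-$q$-$s$-$\cdots$-$r$-$v$ with $q\in X$ such that some end of $e$ is adjacent to neither $s$ nor $r$.
\end{quote}

\begin{lemma}\label{delete}
If $(v,v')$ has no obstacle, then $\chi_w(G)=\chi_w(G-v)$.
\end{lemma}
\begin{proof}
Take an optimal coloring of $G-v$, and give $v$ a set of $w(v)$ colors that are absent from $N(v)\cap N(v')$. This is possible, using colors of $v'$. A \emph{conflict} is a neighbor of $v$ together with a color that it shares with $v$. Choose everything so that the number of conflicts is minimum. Suppose that the set $X$ of neighbors involved in conflicts is non-empty. We show that it is an obstacle.

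Let $u\in X$ share the color $\gamma$ with $v$, and let $e$ be as in the definition. Fewer than $w(e)$ colors appear on $\{u,v\}$. So an end $y$ of $e$ has a color $\gamma'$ that is on neither $u$ nor $v$. Consider the vertices of $G-v$ with exactly one of $\gamma,\gamma'$, and let $K$ be their component that contains $u$. Some neighbor of $v$ in $K$ has color $\gamma'$, for otherwise exchanging the two colors on $K$ removes a conflict and creates none. Take a shortest path in $K$ from a neighbor $q$ of $v$ with color $\gamma$ to a neighbor $r$ of $v$ with color $\gamma'$. With $v$ it forms an odd hole, and $q\in X$. Its second vertex $s$, and $r$, and $y$ all have color $\gamma'$, so $y$ is adjacent to neither $s$ nor $r$.
\end{proof}

The next proof uses the familiar fact that Ramsey's theorem leaves only matchings, half-graphs and complements of matchings between two sequences of vertices. See \cite{DMT} for related layered patterns.

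\begin{theorem}\label{bounded}
There is a constant $N_0$ with the following property. Suppose that $G$ is not bipartite, and contains neither $\mathcal A$, nor $\mathcal B$, nor an odd hole of length at least $9$. If every pair $(v,v')$ as above has an obstacle, then $|V(G)|\le N_0$.
\end{theorem}
\begin{proof}
Suppose that $G$ is very large. Then it has a long sequence $v_1,v_2,\dots$ of pairwise non-adjacent vertices, with non-decreasing weights. Fix an obstacle $X_{ij}$ for $(v_i,v_j)$ whenever $i<j$, and fix an odd hole $O$.

A \emph{symbol} is a map $f$ from the increasing tuples of indices of some fixed length to $V(G)$. The map $V\colon i\mapsto v_i$ is a symbol, and each vertex of $O$ is a constant symbol. We shall introduce boundedly many symbols, of bounded length. Each time we do so, we use Ramsey's theorem to pass to a subsequence on which the adjacency of $f(I)$ and $g(J)$ depends only on $f$, $g$ and the relative order of the entries of $I$ and $J$. Each argument below involves boundedly many tuples. So every order pattern that we need can be realized, and we may speak as if the indices were dense.

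We call $f(I)$ an \emph{$f$-vertex}. A \emph{block} is an interval of indices, and different blocks are disjoint. Two $f$-vertices from different blocks are non-adjacent, since $G$ has no triangle. Define $\tau(f,g)=0$ if $f$-vertices and $g$-vertices are never adjacent, and $\tau(f,g)=4$ if they always are. Otherwise consider $f(I)$ and $g(J)$ with $I,J$ in different blocks. Let $\tau(f,g)$ be $1$, $2$ or $3$ according as they are adjacent for neither, exactly one, or both of the two orders of the blocks. If $\tau(f,g)=1$, each $f$-vertex has an adjacent $g$-vertex in its own block. If $\tau(f,g)=3$, it has a non-adjacent one there.

If $\tau(f,g)>0$, then by Lemma~\ref{holes} there is a constant $o$ with $\tau(o,f)=4$ or $\tau(o,g)=4$.

\cl{1}{There are no symbols $f,g,h$, distinct or not, with $\tau>0$ on all three pairs.}
If $\tau(f,g)=4$, an $h$-vertex and two of its neighbors form a triangle. Suppose that $\tau(f,g)=3$. If $\tau(f,h)\ge2$, take adjacent $g$- and $h$-vertices; a distant $f$-vertex completes a triangle. So $\tau(f,h)=1$, and likewise $\tau(g,h)=1$. In each block take an $h$-vertex $b_i$, with an adjacent $f$-vertex $a_i$ and an adjacent $g$-vertex $a_i'$. These form $\mathcal B$. So all three values are $1$ or $2$.

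If $\tau(h,f)=\tau(h,g)=2$, then an $h$-vertex sees the $f$-vertices on one side of its block and the $g$-vertices on the other side, since otherwise there is a triangle. We have four cases.
\begin{itemize}
\item All three values are $2$. After renaming, the symbols are $f_0,f_1,f_2$, and each $f_j$-vertex sees the $f_{j+1}$-vertices of later blocks. Represent the point $j+t$, where $0\le t<1$, by an $f_j$-vertex in a block placed according to $t$. This gives $\mathcal A$.
\item Exactly two values are $2$. Say that $\tau(f,g)=1$, and that $h$-vertices see earlier $f$-vertices and later $g$-vertices. Let $x_i,y_i,z_i$ be $f$-, $g$- and $h$-vertices in block $i$, with $x_3$ adjacent to $y_3$. We get $[x_3;z_4;z_6,x_5;y_3,z_1,y_2]$.
\item Only $\tau(f,g)$ is $2$. Choose $a_i,b_i,a_i'$ as above, where we may assume that $a_i$ is adjacent to $a_j'$ exactly when $i<j$. We get $[a_4';a_3;a_2,b_2;a_1,b_1,a_1']$.
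\item All three values are $1$. We may assume that $\tau(o,f)=4$ for a constant $o$. Then $\tau(o,g)=\tau(o,h)=0$. Take a path $x_i$-$y_i$-$z_i$ of $f$-, $g$- and $h$-vertices in block $i$. We get $[o;x_1;x_2,y_2;x_3,y_3,z_3]$.
\end{itemize}
This proves (1).

\cl{2}{Suppose that $\tau(f,g),\tau(g,h)\in\{1,2,3\}$, $\tau(e,f)\ge2$ and $\tau(e,h)=0$. Then $\tau(f,g)>\tau(g,h)$.}
By (1), $\tau$ vanishes on $(f,h)$, on $(e,g)$, and on every pair of equal symbols. Write $x,y,z$ for $f$-, $g$- and $h$-vertices. Let $t$ be a distant $e$-vertex that is adjacent to all the $f$-vertices used.

If $\tau(f,g)=1$, take edges $x_iy_i$ in three blocks, and $z$ adjacent to $y_3$ and not to $y_2$. We get $[t;x_1;x_2,y_2;x_3,y_3,z]$.

If $\tau(g,h)=3$ and $\tau(f,g)\ge2$, take non-adjacent pairs $y_i,z_i$ in three blocks, and $x$ adjacent to $y_2$ and not to $y_3$. We get $[y_2;z_3;x,t;z_1,y_3,z_2]$.

Suppose that both values are $2$, and let subscripts denote blocks. By symmetry, $x_i$ sees $y_j$ for $j>i$. If $z_i$ also sees $y_j$ for $j>i$, we get $[y_5;z_3;z_1,y_2;x_4,t,x_6]$. Otherwise we get $[x_2;y_5;y_7,x_6;y_3,z_4,y_1]$. This proves (2).

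\cl{3}{Let $f_1,\dots,f_5$ be symbols with $\tau_i=\tau(f_i,f_{i+1})>0$ for all $i$ modulo $5$. Then of any two consecutive $\tau_i$, at least one equals $4$.}
Otherwise we may assume that $\tau_2\le\tau_3\le3$. By (1), $\tau(f_i,f_{i+2})=0$ for all $i$. So (2) gives $\tau_1=1$. Now $\tau_1\le\tau_2$, and repeating the argument gives $\tau_i=1$ for all $i$. We may assume that $\tau(o,f_1)=4$ for a constant $o$. By (1) and symmetry we may also assume that $\tau(o,f_3)=0$. This contradicts (2) for $o,f_1,f_2,f_3$.

\smallskip
A \emph{selector} is a symbol $U$ with two fixed positions in its tuple $I$, whose entries $i<j$ always satisfy $U(I)\in X_{ij}$. Selectors exist. Since $U(I)$ is adjacent to $v_i$ and not to $v_j$, we have $\tau(V,U)\in\{1,2,3\}$.

\cl{4}{For every selector $U$ there is a selector $Q$ with $\tau(V,Q)>\tau(V,U)$.}
Two tuples, one after the other, give two edges of the form $v_iU(I)$. Call the lighter one $v_iu$, where $u\in X_{ij}$, and call the other one $e$; ties are broken arbitrarily. The obstacle $X_{ij}$ provides an odd hole through $v_i$, and an end $y$ of $e$. By Ramsey's theorem we may assume that the length of the hole, and which of the two edges is the lighter, do not depend on the tuples. So the vertices of the hole define new symbols, and the symbol $Q$ of the vertex $q$ is a selector.

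Suppose that the hole is $v_i$-$h_1$-$\cdots$-$h_6$-$v_i$, with $h_1=q$ and symbols $H_1,\dots,H_6$. The vertex $v_j$ is not adjacent to $v_i$ or $h_1$. By (1) it is not adjacent to $h_2$ or $h_5$. So by Lemma~\ref{holes} it is adjacent to $h_4$, whereas $v_i$ is not. Then $V,H_1,H_2,H_3,H_4$ contradict (3).

So the hole is $v_i$-$q$-$s$-$t$-$r$-$v_i$, with symbols $V,Q,S,T,R$. By (3), $\tau(Q,S)=\tau(R,V)=4$. As $y$ is not adjacent to $r$, it is the $U$-end of $e$. As $y$ is not adjacent to $s$, we have $\tau(U,S)<4$. Now (3) for $V,U,S,T,R$ forces $\tau(U,S)=0$. Finally, (2) for $S,Q,V,U$ gives (4).

\smallskip
Three applications of (4) yield a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tf}]
We are done if $G$ is bipartite, is an odd hole, contains $\mathcal A$ or $\mathcal B$, or has at most $N_0$ vertices. Otherwise, by Lemma~\ref{holes}, all odd holes have length $5$ or $7$. By Theorem~\ref{bounded}, some pair $(v,v')$ has no obstacle, and Lemma~\ref{delete} applies. To test a pair, start with $X=N(v)\sm N(v')$ and repeatedly remove any vertex $u$ that violates the condition. An obstacle exists if and only if the final set is non-empty.
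\end{proof}

\section{WVC for (bull, gem)-free graphs and their complements}

The result of this section is the following.

\begin{theorem}\label{gem}
Let $G$ be a prime (bull, gem)-free weighted graph that is not perfect.
\begin{enumerate}
\item[(i)] The number $\chi_w(\overline G)$ can be computed in polynomial time.
\item[(ii)] If $G$ is $\sk$-free and has a triangle, then in polynomial time we can find a vertex $v$ with $\chi_w(G)=\max\{\chi_w(G-v),\,w(v)+\omega_w(N(v))\}$.
\end{enumerate}
\end{theorem}

In the three lemmas below, $G$ is as in the theorem. The complement of a cycle of length at least $7$ contains a gem, so $G$ has an odd hole.

\begin{lemma}\label{clone}
If some vertex has two consecutive neighbors on an odd hole $O$, then $G$ contains a shorter odd hole and an $\sk$.
\end{lemma}
\begin{proof}
Let $y$ be such a vertex, and let $O=h_1\cdots h_\ell$. A maximal run of exactly two neighbors of $y$ gives a bull, and a run of four gives a gem. So we may assume that $h_\ell,h_1,h_2$ is a maximal run. Any further neighbor $h_j$ gives a bull on $\{y,h_1,h_2,h_3,h_j\}$ or on $\{y,h_1,h_\ell,h_{\ell-1},h_j\}$. Thus a vertex with two consecutive neighbors on an odd hole has exactly three neighbors on it, and they are consecutive.

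Consider the vertices whose neighbors in $O-h_1$ are exactly $h_2$ and $h_\ell$. Let $Y$ be their component that contains $h_1$ and $y$. Since $G$ is prime, there are adjacent $y_1,y_2\in Y$ and a vertex $z\notin Y$ adjacent to $y_1$ and not to $y_2$. Apply the first paragraph to the two holes in which $y_1$ or $y_2$ replaces $h_1$. It shows that $z$ is adjacent to neither $h_2$ nor $h_\ell$, and has no two consecutive neighbors on these holes. As $\{z,y_1,y_2,h_2,h_3\}$ is not a bull, $z$ is adjacent to $h_3$. Likewise it is adjacent to $h_{\ell-1}$.

So $\ell\ge7$, and $z$ forms a shorter odd hole with part of the odd path $h_3\cdots h_{\ell-1}$. Moreover, we get $[h_3;z;h_4,h_5;h_2,y_2,h_7]$ if $\ell=7$, and $[h_3;h_4;h_2,y_2;z,h_{\ell-1},h_{\ell-2}]$ if $\ell\ge9$.
\end{proof}

\begin{lemma}\label{prism}
$G$ contains no prism.
\end{lemma}
\begin{proof}
Suppose that triangles $a_1a_2a_3$ and $b_1b_2b_3$, with the edges $a_ib_i$, form a prism. A vertex outside it that is adjacent to exactly one $a_i$ is adjacent to both $b_j$ with $j\ne i$, to avoid a bull. So a vertex with a neighbor in the prism has two neighbors in one of the triangles.

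Suppose that some vertex has no neighbor in the prism. Then some such vertex $x$ has a neighbor $y$ that is adjacent to, say, $a_1$ and $a_2$. To avoid a bull, $y$ is adjacent to $b_1$ and $b_2$. Then $\{a_3,a_1,b_1,b_2,y\}$ or $\{a_3,a_2,y,b_1,a_1\}$ is a gem.

So every vertex has two neighbors in one of the two triangles. On a shortest odd hole, two consecutive vertices have them in the same triangle, and hence have a common neighbor. This contradicts Lemma~\ref{clone}.
\end{proof}

Let $\Delta(u,v)$ be the symmetric difference of the closed neighborhoods of $u$ and $v$. It is non-empty for adjacent $u,v$, since $G$ is prime. Call $z$ a \emph{middle} of the triangle $xyz$ if $\Delta(z,x)\cap\Delta(z,y)=\es$. A triangle has at most one middle.

\begin{lemma}\label{middle}
Every triangle has a middle. For each vertex $z$, the set $N(z)$ has a partition into two \emph{sides}, one possibly empty, that are complete to each other and such that $z$ is the middle of a triangle $xyz$ if and only if $x$ and $y$ are on different sides.
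\end{lemma}
\begin{proof}
We start with an observation.

\cl{1}{Let $yz$ be an edge, and let $M\subseteq N(y)\cap N(z)$ be connected in $\overline G$. Then no vertex of $\Delta(y,z)$ is mixed on $M$.}
Otherwise such a vertex $t$ is adjacent to exactly one of two non-adjacent vertices $x,x'\in M$, and $\{t,x,x',y,z\}$ is a gem.

\smallskip
Suppose that $xyz$ has no middle. Then some vertex $t$ is adjacent, within the triangle, either to $x$ only or to $y$ and $z$ only. In the second case, let $M$ be the component of $\overline G[N(y)\cap N(z)]$ that contains $x$ and $t$. Some vertex is mixed on $M$, and by (1) it is adjacent to neither $y$ nor $z$. Replace $x$ with one of its neighbors in $M$. By (1), this does not change the adjacency of any vertex of $\Delta(y,z)$ to the triangle. Doing the same for $y$ and $z$, we obtain a triangle in which each vertex has a neighbor adjacent to neither of the other two. These three neighbors are pairwise adjacent, as there is no bull. This gives a prism, contrary to Lemma~\ref{prism}.

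Now fix $z$, and write $D(x)=\Delta(z,x)$. Since $N(z)$ is $P_4$-free, each component of $\overline G[N(z)]$ with more than one vertex is disconnected in $G$. So two adjacent vertices $x,y$ in the same component have a common non-neighbor in it, and $z$ is not the middle of $xyz$. For $x,y$ in different components, (1) shows that whether $z$ is the middle depends only on the two components.

So consider a clique $Q$ with one vertex from each component. The sets $D(x)$, $x\in Q$, are pairwise disjoint or nested, because every triangle $xyz$ has a middle. No three are pairwise disjoint, since the corresponding triangle would have no middle. It remains to show that no $D(u)$ contains two disjoint sets $D(x)$ and $D(y)$, for then the family consists of at most two mutually disjoint chains, which define the sides.

Suppose otherwise, and take $t\in D(x)$ and $t'\in D(y)$. The clique $\{z,x,y,u\}$ can be named $\{q,q_1,q_2,q_3\}$ so that $t$ sees exactly $q,q_1$ and $t'$ sees exactly $q,q_2$. Then $q$ is a center of the path $t$-$q_1$-$q_2$-$t'$ or of the path $t'$-$t$-$q_1$-$q_3$, a contradiction.
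\end{proof}

\begin{proof}[Proof of Theorem~\ref{gem}]
(i) We adapt Fulkerson's reduction of chain covers to matchings \cite{Ful}. Replace each vertex $z$ with two copies of capacity $w(z)$, one for each side. Each edge $xy$ now joins the copy of $x$ for the side containing $y$ to the copy of $y$ for the side containing $x$. Let $\nu$ be the largest size of a multiset of edges that respects the capacities. This is a $b$-matching problem, solvable in polynomial time \cite{Sch}. We claim that $\chi_w(\overline G)=w(V(G))-\nu$.

Call a walk $z_0z_1\cdots z_m$ \emph{straight} if $z_{i-1}$ and $z_{i+1}$ are on different sides of $z_i$ for $0<i<m$. If $m\ge2$, then $z_0z_1z_2$ is a triangle with middle $z_1$. So $z_0$ and $z_1$ are on the same side of $z_2$, and $z_0z_2\cdots z_m$ is straight. By induction, a straight walk consists of distinct, pairwise adjacent vertices.

Conversely, every clique $Q$ can be ordered as a straight walk. For $|Q|\ge2$, choose $x,y\in Q$ with $|\Delta(x,y)|$ maximum. Every other $u\in Q$ is the middle of $xyu$. So $Q-x$ lies on one side of $x$, and the sets $\Delta(x,u)$, $u\in Q$, are nested. Order $Q$ by these sets.

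Therefore $k$ non-empty cliques that cover each $z$ exactly $w(z)$ times give a feasible multiset of $w(V(G))-k$ edges. In the other direction, take $w(z)$ tokens for each vertex $z$, and attach the $\nu$ edges so that each token receives at most one edge per side. No cycle arises, since a straight walk never repeats a vertex. So the tokens form $w(V(G))-\nu$ straight walks, which are cliques.

(ii) Let $v$ be the middle of a triangle. Two non-adjacent neighbors of $v$ lie on the same side, and a vertex on the other side is adjacent to them and to $v$. So, by Lemma~\ref{clone}, $v$ is in no odd hole. Let $k$ be the maximum in the statement. Choose a $k$-coloring of $G-v$ that maximizes $\sum_\gamma n_\gamma^2$, where $n_\gamma$ counts the neighbors of $v$ with color $\gamma$. It suffices to show that $N(v)$ uses only $\omega_w(N(v))$ colors.

Suppose not. The $P_4$-free graph $G[N(v)]$ is built from single vertices by joins and disjoint unions. Take a smallest set $S$ in this construction that uses more than $\omega_w(S)$ colors. It is the disjoint union of two sets whose color sets are not nested. So there are vertices $x,x'$, one in each set, with colors $\gamma,\gamma'$ that are absent from the other set. We may assume that $n_\gamma\ge n_{\gamma'}$.

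Let $U$ be the set of vertices of $G-v$ with exactly one of $\gamma,\gamma'$. Since $S$ is homogeneous in $G[N(v)]$, the vertices $x$ and $x'$ are isolated in $G[U\cap N(v)]$. If $yy'$ is an edge in $U\cap N(v)$, then $y$ has no neighbor $z\in U\sm N(v)$. Otherwise $v,y,y',z$ form a bull with whichever of $x,x'$ has the color of $z$. So the component $K$ of $G[U]$ containing $x'$ meets $N(v)$ in a stable set. As $v$ is in no odd hole, all vertices of $K\cap N(v)$ have color $\gamma'$. Exchanging the two colors on $K$ increases $\sum n_\gamma^2$, a contradiction.
\end{proof}

\section{WVC for ($\sk$, bull)-free graphs}

In this section we prove Theorem~\ref{main}. We first reduce it to elementary graphs.

A vertex $x$ mixed on $S$ is of the \emph{first kind} if there are $u,u',t\in S$ such that $uu'$ is the only edge among them and $u$ is the only neighbor of $x$ among them. It is of the \emph{second kind} if this holds in $\overline G$. In a bull-free graph, a vertex $x$ of the first kind is adjacent to every center $e$ of $S$, as $\{x,u,u',e,t\}$ is not a bull. So is every anticenter $f$ adjacent to $x$, as $\{f,x,u,e,t\}$ is not a bull. The next lemma follows the argument of Chudnovsky and Safra \cite{CS}.

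\begin{lemma}\label{split}
Let $G$ be prime and bull-free, and let $S$ be a connected set with $|S|\ge2$ that has a center. Then some mixed vertex is not of the first kind. If $S$ is also connected in $\overline G$ and has an anticenter, then some mixed vertex is of neither kind.
\end{lemma}
\begin{proof}
Let $E,F,X$ be the sets of centers, anticenters and mixed vertices, and suppose that one of the statements fails. If it is the second, then an anticenter with a neighbor in $X$ is complete to $E$, and a center with a non-neighbor in $X$ is anticomplete to $F$. These cannot both exist. So, taking complements if necessary, in both cases $E$ is complete to $X$ and to every anticenter with a neighbor in $X$.

The component of $G-E$ that contains $S$ is not homogeneous. So it has a vertex $f$ that is not adjacent to some $e\in E$. Choose $f$ closest to $S$ in this component, and let $f$-$f_1$-$f_2$ begin a shortest path to $S$. Then $f,f_1\in F$ and $f_2\in F\cup X$. The vertices $f,f_1,f_2,e$ form a bull with a non-neighbor of $f_2$ in $S$.
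\end{proof}

The following lemma is a version of Chudnovsky's description of non-elementary graphs by homogeneous pairs of type zero \cite{Chu}. We prove the form that we need.

\begin{lemma}\label{P4}
Let $G$ be prime and bull-free. Let $P=p_1p_2p_3p_4$ be a path whose sets $E$ of centers and $F$ of anticenters are non-empty. Then every vertex mixed on $P$ is adjacent to $p_1$ and $p_4$ only. The set $C$ of these vertices is anticomplete to $E$ or complete to $F$.
\end{lemma}
\begin{proof}
The statement is invariant under complementation. The \emph{trace} of a vertex is the set of indices of its neighbors in $P$. Trace $\{2,3\}$ gives a bull. Up to reversal, the other mixed traces are $\{1,4\}$, the traces $\{1\},\{2\},\{1,3\}$ of the first kind, and the traces $\{1,2,4\},\{1,2,3\},\{1,2\}$ of the second kind, which correspond to them in $\overline G$. Let $C$ be the set of vertices with trace $\{1,4\}$. It is non-empty by Lemma~\ref{split}. Fix $c\in C$ and $e\in E$. Theorem~\ref{known}(i), applied to the hole $P+c$, gives the following.

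\cl{1}{Each vertex of $C$ is anticomplete to $E$ or complete to $F$.}

\cl{2}{No vertex has trace $\{1\}$ or $\{1,2,4\}$.}
By complementation, suppose that $x$ has trace $\{1\}$, and let $f\in F$. If $x$ is adjacent to $f$, then $e$ is a center of the $P_6$ formed by $f,x$ and $P$, contrary to Theorem~\ref{known}(ii). Otherwise the $P_5$ formed by $x$ and $P$ has a center and an anticenter. Every vertex mixed on a $P_5$ is of the first or second kind on one of its two $P_4$'s. This contradicts Lemma~\ref{split}.

\smallskip
Every other mixed vertex outside $C$ can replace some $p_i$ in $P$. Call it a \emph{twin}.

\cl{3}{Every twin is complete to $E$ and anticomplete to $F$.}
By complementation it suffices to show that a vertex $x$ with trace $\{2\}$ or $\{1,3\}$ has no neighbor $f\in F$. Suppose that it has one. Then $x$ and $f$ are complete to $E$. Also $c$ is adjacent to $f$. This follows from (1) if $c$ is adjacent to $e$, and otherwise because $\{c,p_1,p_2,e,f\}$ is not a bull.

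Let $x$ have trace $\{2\}$. It is not adjacent to $c$, as $\{c,x,f,p_2,p_4\}$ is not a bull. So $c,f,x,p_2,p_3,p_4$ form a $C_6$. Either $e$ is a center of it, or $\{c,f,x,e,p_3\}$ is a bull. Both are impossible.

Let $x$ have trace $\{1,3\}$. It is not adjacent to $c$, as $\{x,c,p_1,p_2,p_4\}$ is not a bull. Then $c$ is adjacent to $e$, as $\{c,f,x,e,p_2\}$ is not a bull. So $S=P\cup\{c,x,f\}$ has a center. An automorphism of $G[S]$ exchanges $P$ and its anticenter $f$ with the path $Q=x$-$f$-$c$-$p_4$ and its anticenter $p_2$. By Lemma~\ref{split}, some vertex $y$ mixed on $S$ is not of the first kind on $S$. It is mixed on $P$ or on $Q$, say on $P$. It must be adjacent to $f$, for otherwise it is of the first kind with $t=f$. So it is not of the second kind on $P$, and its trace is $\{1,4\}$. If $y$ were mixed on $Q$, it would likewise see only $x$ and $p_4$ there. So $y$ is complete to $Q$, and $\{y,p_1,x,p_2,p_4\}$ is a bull. This proves (3).

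\smallskip
Suppose that some $p_i$ has a twin. The set $Z$ formed by $p_i$ and its twins is not homogeneous. By (3), replacing $p_i$ with a twin does not change $E$ or $F$. So we may assume that some $y\notin Z$ has different traces on $P$ and on the path $P'$ in which a twin $x$ replaces $p_i$. These traces differ only in $i$, and $y$ is mixed on both paths. By (2), up to reversal, complementation and exchanging $P$ with $P'$, they are $\{2\}$ and $\{2,4\}$. So $y$ is a twin of $p_1$, $x$ is a twin of $p_4$, and $xy$ is an edge. By (2), $c$ is adjacent to both $x$ and $y$. Then $\{c,x,y,p_1,p_3\}$ is a bull. Hence there are no twins.

Finally, suppose that $c\in C$ has a neighbor $e\in E$ and that $c'\in C$ has a non-neighbor $f\in F$. By (1), $c$ is adjacent to $f$ and $c'$ is not adjacent to $e$. Then $\{c,c',p_1,p_2,f\}$ or $\{c,c',p_1,p_3,e\}$ is a bull.
\end{proof}

\begin{lemma}\label{nonelem}
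Let $G$ be a weighted induced subgraph of a prime ($\sk$, bull)-free graph, and let $k$ be an integer. If $G$ is not elementary, then in polynomial time we can either conclude that $\chi_w(G)>k$, or find a proper induced subgraph, with new weights at most $k$, that is $k$-colorable if and only if $G$ is.
\end{lemma}
\begin{proof}
Take $P$ with a center and an anticenter, and define $C,E,F$ in $G$. The conclusions of Lemma~\ref{P4} and Theorem~\ref{known}(i) are inherited from the prime graph. Let $\alpha=\max\{w(p_1),w(p_4)\}$, $\omega=\omega_w(P)$ and $\sigma=w(P)$. Note that $\sigma\le2\omega$ and $\sigma\le\omega+2\alpha$. We may assume that $\omega$ and all weights are at most $k$. For a $k$-coloring of $G-P$, let $\xi$ and $\eta$ count the colors absent from $C\cup E$ and from $E$ respectively.

\cl{1}{The coloring extends to $P$ if and only if $\xi\ge\alpha$, $\eta\ge\omega$ and $\xi+\eta\ge\sigma$.}
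Each of the $\xi$ colors can be used at most twice on $P$, and each of the other $\eta-\xi$ at most once. This gives necessity. Conversely, the two numbers $\max\{0,w(p_1)+w(p_2)-\xi\}$ and $\max\{0,w(p_3)+w(p_4)-\xi\}$ have sum at most $\eta-\xi$. Give $p_2$ and $p_3$ that many of the $\eta-\xi$ colors, and complete their color sets disjointly. Enough colors remain for $p_1$ and $p_4$.

\smallskip
To \emph{collapse} $P$ is to replace it with $p_1$, of weight $\omega$. The resulting graph is $k$-colorable if and only if $G-P$ has a $k$-coloring with $\xi\ge\omega$. If $C=\es$ we collapse $P$. So let $C\ne\es$.

\emph{Case 1: $C$ is complete to $F$.} Then $F$ is perfect; let $\varphi=\omega_w(F)$. Among the colorings satisfying (1), choose one with $\xi$ maximum. We claim that $\xi\ge\min\{\eta,\varphi\}$. Otherwise some color $\gamma$ is on both $F$ and $E$, and some color $\gamma'$ is on $C$ and not on $E$. A vertex $e\in E$ with color $\gamma$ has a non-neighbor $f\in F$. So it has no neighbor $c\in C$, as $\{f,c,p_1,e,p_3\}$ is not a bull. Hence we may change $\gamma$ to $\gamma'$ on $E$. This increases $\xi$ and preserves $\eta$, and the claim follows.

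If $\varphi\ge\omega$, we can therefore collapse $P$. Otherwise put $\alpha'=\max\{\alpha,\varphi\}$ and $\sigma'=\max\{\sigma,\alpha'+\omega\}$. Delete $F$, and give $p_1,\dots,p_4$ the weights $\alpha'$, $\omega-\alpha'$, $\alpha'$, $\sigma'-\omega-\alpha'$. The new path has parameters $\alpha',\omega,\sigma'$. By the claim, the new graph is $k$-colorable if $G$ is. Conversely, $\xi\ge\alpha'$ leaves enough colors for $F$.

\emph{Case 2: $C$ is anticomplete to $E$.} Let $B$ be the set of vertices of $F$ that are complete to $C$. Every neighbor $f\in F$ of a vertex $e\in E$ is in $B$, as $\{c,p_1,p_2,e,f\}$ is not a bull for any $c\in C$. Moreover, $B$ is homogeneous in $G-E$. Indeed, suppose that $f\in F\sm B$ is adjacent to $b\in B$ and not to $b'\in B$. Take $c\in C$ not adjacent to $f$. Then either $\{f,b,b',c,p_1\}$ is a bull, or we get $[c;b';b,f;p_1,p_2,p_3]$. The sets $E$ and $B$ are perfect; let $\epsilon=\omega_w(E)$ and $\beta=\omega_w(B)$.

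Suppose that $\epsilon+\beta>k$. Take a $k$-coloring of $G$ with as few colors as possible on both $E$ and $B$. There is at least one such color $\gamma$. If a color $\gamma'$ were on both $C$ and $P$, we could change $\gamma$ to $\gamma'$ on $E$ and $\gamma'$ to $\gamma$ on $P$, contrary to our choice. So $\xi\ge\omega$, and we can collapse $P$.

Suppose that $\epsilon+\beta\le k$. If $\epsilon+\omega>k$, then $\chi_w(G)>k$. Otherwise delete $E,p_2,p_3,p_4$, and give $p_1$ the weight $\xi_0=\max\{\alpha,\sigma+\epsilon-k\}\le\omega$. By (1), the new graph is $k$-colorable if $G$ is. Conversely, take a $k$-coloring of the new graph, and recolor $B$ with $\beta$ of its colors. Color $E$ with $\epsilon$ colors that are absent from $B$, using as many colors of $C$ as possible. Then $\eta=k-\epsilon\ge\omega$ and $\xi\ge\xi_0$, so (1) applies.
\end{proof}

\begin{lemma}\label{elem}
A reduced elementary bull-free graph $G$ with more than $12$ vertices is gem-free or co-gem-free.
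\end{lemma}
\begin{proof}
Suppose that $G$ contains a gem and a co-gem. For a homogeneous pair $(A,B)$, split the other vertices into $C,D,E,F$, according as they are complete to $A$ only, to $B$ only, to both, or to neither.

\cl{1}{Let $(A,B)$ have at least three vertices inside it and at least three outside it. Then $C,D\ne\es$ or $E,F\ne\es$, and $|A\cup B|=3$.}
Suppose that the first statement fails. By symmetry and complementation we may assume that $D=E=\es$. As $G$ is prime, $C$ and $F$ are non-empty, and some $c\in C$ has a neighbor $f\in F$. If $A$ is not stable, some $b\in B$ is adjacent to exactly one end of an edge $aa'$ in $A$, and $\{f,c,a,a',b\}$ is a bull. So $A$ is stable, and by symmetry so is $C$. Hence no triangle meets both $A\cup B$ and $C\cup F$, and every gem lies inside one of these sets. Its $P_4$ then has an anticenter, a contradiction.

For the second statement it suffices to show that the pair is tight. Add $c$ and $d$ as in the definition. No odd hole or complement of one contains both of them. If $E,F\ne\es$, then $A\cup B$ is $P_4$-free and we are done.

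Otherwise we may regard $c$ and $d$ as vertices of $C$ and $D$. By complementation it suffices to exclude an odd hole in $A\cup B\cup\{c\}$. Consider a maximal run of its vertices in $A$, or in $B$. If the hole avoids $c$, every such run has one or three vertices: two would give a bull, and four would give a $P_4$ with a center and an anticenter. So the hole is even. If the hole contains $c$, its vertices in $B$ form one run, which is excluded in the same way because it is even. This proves (1).

\smallskip
Take a maximal family of disjoint homogeneous pairs with three vertices. Each has the form $(\{a\},\{b^+,b^-\})$, where $a$ is adjacent to $b^+$ and not to $b^-$. Replace $b^+,b^-$ with one vertex $b$, and declare $ab$ undecided. The resulting trigraph $T$ has at least nine vertices. However we decide its pairs, we get an induced subgraph of $G$. Homogeneous sets and pairs of $T$ lift to $G$. So, by (1) and maximality, $T$ has no set or pair as in Theorem~\ref{chu}. By complementation we may assume that $T$ contains no gem.

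A gem of $G$ must therefore contain $b^+$ and $b^-$ for some pair of the family. It also contains $a$, the only vertex that distinguishes them. Define $C,D,E,F$ for this pair. There are three possibilities for the gem, with $c\in C$, $d\in D$ and $e\in E$:
\begin{itemize}
\item the path $d$-$b^-$-$e$-$a$ with center $b^+$;
\item the path $b^-$-$d$-$b^+$-$a$ with center $e$;
\item the path $b^-$-$b^+$-$a$-$c$ with center $e$.
\end{itemize}
Suppose that $f\in F$. It has a neighbor in the path, since $G$ is elementary. In the first case $\{f,d,b^-,b^+,a\}$ or $\{f,e,a,b^+,d\}$ is a bull. In the other two cases $f$ is adjacent to $d$ or $c$ respectively. If it is not adjacent to $e$, we get a bull with $e,a,b^-$. If it is, $T$ contains a gem with center $e$. So $F=\es$. Also $E\ne\es$, and $C,D\neq\es$ by (1).

Now regard $C,D,E$ as subsets of $V(T)$. Let $E_C$ and $E_D$ be the sets of vertices of $E$ that are joined to $C$, respectively $D$, by an edge or an undecided pair. Let $E_0$ be the rest of $E$. No $e$ lies in both $E_C$ and $E_D$, as it would be a center of $c$-$a$-$b$-$d$ or of $a$-$c$-$d$-$b$. The three sets are complete to each other, by decided edges. For example, if $e\in E_C$ and $e'\in E\sm E_C$ can be non-adjacent, then $a$ is a center of $c$-$e$-$b$-$e'$.

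If $|C|\ge2$, then $E_C$ is complete to $C$ by decided edges. Otherwise some $e$ can be adjacent to $c$ and non-adjacent to $c'\ne c$, and $\{a,b,c,c',e\}$ gives a bull or a gem. So $E_C$ is homogeneous, unless $C$ is a single vertex that is undecided with a vertex of $E_C$. In that case $(C,E_C)$ is a homogeneous pair. Either way $|E_C|\le1$. Likewise $|E_D|\le1$ and $|E_0|\le1$.

If no undecided pair joins $E$ to $C\cup D$, then $(C,D)$ is a homogeneous pair, so $|C\cup D|=2$. Otherwise we may assume that $C=\{c\}$ and that $c$ is undecided with a vertex of $E$. If $|D|\ge2$, the neighbors and non-neighbors of $c$ in $D$ form a homogeneous pair or set, so $|D|=2$. In all cases $|V(T)|\le8$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
First let $G$ be elementary. If $G$ is not reduced, we recurse on a homogeneous set and on the quotient, or we apply Lemma~\ref{tight}. If $G$ is perfect or has at most $12$ vertices, we solve the problem directly. Otherwise, by Lemma~\ref{elem}, one of three cases holds.
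\begin{itemize}
\item $G$ is co-gem-free. We apply Theorem~\ref{gem}(i) to $\overline G$.
\item $G$ is gem-free and has a triangle. We delete a vertex by Theorem~\ref{gem}(ii).
\item $G$ is triangle-free. We finish, or delete a vertex, by Theorem~\ref{tf}.
\end{itemize}
Each step leads to one smaller induced subgraph, or to two smaller ones whose orders add up to $|V(G)|+1$. So there are $O(|V(G)|)$ steps. No weight ever exceeds $\chi_w(G)$, and the total time is polynomial.

In general we may assume that $G$ is prime. For a given $k$, apply Lemma~\ref{nonelem} until the answer is known or the graph is elementary. This decides whether $\chi_w(G)\le k$, and binary search completes the proof.
\end{proof}

\section{VC for ($P_9$, bull)-free graphs}

\begin{proof}[Proof of Theorem~\ref{hard}]
Satisfiability is $NP$-complete when each variable occurs at most three times \cite{Tov}. Number the literal occurrences of such a formula $1,\dots,k$, and view each clause as a set of occurrences. A \emph{clash} is a pair of opposite occurrences of a variable. The clashes form a graph on $\{1,\dots,k\}$ whose components have at most two edges.

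Let $L$ consist of vertices $a_1,\dots,a_k$ and one vertex for each clause. Let $R$ consist of vertices $a_1',\dots,a_k'$ and one vertex for each clash. Join $L$ to $R$ completely, with three exceptions: $a_i$ is not adjacent to $a_i'$; $a_i$ is not adjacent to the clashes containing $i$; and $a_i'$ is not adjacent to the clause containing $i$. Finally, add vertices $b_i$ adjacent to $a_i$ and $a_i'$. The resulting graph $G$ is triangle-free. Give each $b_i$ weight $k-1$, and all other vertices weight $1$.

In a $k$-coloring, $a_i$ and $a_i'$ have the same color, and we may assume that it is $i$. Each clause and each clash must then take one of its own elements as its color. The only remaining condition is that no clause has the same color as a clash. So $G$ is $k$-colorable if and only if we can choose one occurrence from each clause without choosing both elements of a clash. This holds if and only if the formula is satisfiable.

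Suppose that $G$ contains a $P_9$, and first suppose that no $b_i$ is interior to it. Two vertices of $L$ have at most one common non-neighbor in $R$, so $G[L\cup R]$ is $P_8$-free. Hence the path is $b_i$-$x_1$-$\cdots$-$x_7$-$b_j$. The vertex $x_1$ has two non-neighbors $x_4,x_6$ on the other side, neither of them adjacent to $b_i$. So $x_1=a_i$, and $x_4,x_6$ are clashes containing $i$. Likewise $x_7=a_j$, and $x_2,x_4$ are clashes containing $j$. These three clashes lie in one component, which is impossible.

So the path contains $a_i$-$b_i$-$a_i'$. Let $x\in R$ and $y\in L$ be its next vertices on the two sides, if they exist. Any further vertex is either some $b_j$ that ends the path next to $x$ or $y$, or lies in the set $N$ formed by the clause and the clashes containing $i$. The set $N$ induces a star with at most three vertices, and its vertices on the path all lie on one side of $b_i$. To reach nine vertices, the path must be $b_j$-$x$-$a_i$-$b_i$-$a_i'$-$y$-$u$-$K$-$u'$, where $u,u'$ are clashes and $K$ is a clause. Then $x=a_j'$. As $y$ is adjacent to neither $x$ nor $b_j$, it is a clause. So $y$ is adjacent to $u'$, a contradiction.

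Replace each $b_i$ with a clique of size $k-1$. The new graph is ($P_9$, bull)-free, because $P_9$ and the bull are prime, and its chromatic number is $\chi_w(G)$.
\end{proof}

\subsection*{Concluding remarks}

All our reductions are constructive. So an optimal coloring of an ($\sk$, bull)-free graph can also be found in time polynomial in $|V(G)|+w(V(G))$. The constants, in particular $N_0$, are very large, and we have not tried to reduce them.

The natural goal is a classification of VC on ($H$, bull)-free graphs for all connected $H$, and we fall short of it. For $H=P_t$ our theorems cover $t\le6$ and $t\ge9$, but not $P_7$ or $P_8$. They also leave $S_{1,1,4}$ and $S_{2,2,2}$ open. For $P_7$, claims (1) and (2) in the proof of Theorem~\ref{bounded} both fail, so a stronger deletion rule and further exceptional families would be needed.

\end{document}
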